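# A Polynomial-Time Approximation Scheme for Energy-Efficient Power Control in Planar Device-to-Device Underlay Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper studies power control for any number of device-to-device links that share one band and must protect a fixed number of primary receivers. Maximizing the global energy efficiency of such a network is a non-convex fractional problem, and the known global methods have exponential worst-case complexity. We consider terminals in the plane, with path-loss exponent above two and every link within radio range. For each fixed $\varepsilon>0$, we give a deterministic polynomial-time algorithm that attains a fraction $1-\varepsilon$ of the global optimum. The same holds for the weighted sum rate. Nothing is assumed about the density of the terminals, the weights, or the spread of the link lengths. Without the range condition, such a scheme would imply P = NP. The method also approximates the weighted capacity problem with power control within a factor $4+\varepsilon$, whereas earlier ratios grow with the network.

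## I. Introduction

Device-to-device (D2D) links save energy because they are short. They save spectrum because many of them can reuse the band of a licensed system. Both gains depend on power control, and the usual design objective is the global energy efficiency (GEE), the total rate divided by the total consumed power [2].

For a single multi-antenna secondary link, Zappone, Matthiesen and Jorswieck [1] showed that the non-convex underlay problem can be solved globally in polynomial time. When many D2D links share the band, their mutual interference destroys the concavity on which that result rests. The designer must then choose between fast methods that only find stationary points and global methods that may take exponential time. This paper shows that, when the cross gains are set by path loss in the plane, a polynomial-time method can come arbitrarily close to the global optimum.

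### A. Related literature

For arbitrary channel gains, sum-rate maximization is NP-hard [3]. Sequential and fractional programming reach first-order optimal points [1], [4]. Global optima of the sum rate and of the GEE are computed by monotonic optimization and branch-and-bound [5]–[7], with exponential worst-case cost.

Geometric gains have mostly been studied for the *capacity problem*, which asks for a largest set of links that can meet signal-to-interference-plus-noise ratio (SINR) thresholds together. It is NP-hard in the plane [8]. With power control and equal weights, it has a constant-factor approximation [9]. For weighted links, a constant factor is known under a fixed linear power rule [10].

With both weights and power control, the best ratios known to us for $n$ links are:

- $O(\log n)$ for general rate functions [11];
- $O(\log^*\Delta)$ for a common threshold [12];
- $O(\log\log\Delta)$ for general rates [13].

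Here $\Delta$ measures the spread of the link lengths and, in [13], also of the rates. These results apply in metric spaces more general than the plane, but none gives a ratio close to one.

Our algorithm builds on the shifting technique [14], its multi-scale versions [15], [16], and the aggregation of distant sources used in the fast multipole method [17]. These tools do not suffice on their own. Transmit powers can differ by unbounded factors, so interference cannot be truncated at any distance. A receiver can also collect it from as many distance scales as there are links.

### B. Novelty and contributions

To our knowledge, the following results are new.

1) We give a polynomial-time approximation scheme for the GEE and the weighted sum rate with Shannon rates (Theorem 1). All power and interference constraints are met exactly.

2) For any path-loss exponent and any utilities with a minimum SINR, we give a scheme that relaxes the SINRs by a factor $1+\varepsilon$ (Theorem 2). This yields a constant-factor approximation for weighted capacity with power control in the plane (Corollary 1).

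3) We show that the range condition of Theorem 1 cannot be dropped (Proposition 3).

Two ideas drive the proofs. First, the cuts of a recursive partition can be steered around the strongest transmitters, so that each transmitter needs a guard zone at only logarithmically many scales. Second, the interference across such a cut can be summarized in logarithmically many bits.

Section II gives the model and the main theorem. Section III develops the algorithm for a class of sparse power vectors, and Section IV removes that restriction. Section V bounds the complexity and Section VI concludes.

*Notation:* $|\cdot|$ and $\mathrm{dist}$ denote Euclidean distance, and $\mathrm{side}(W)$ is the side of a square $W$. We take $\varepsilon\le1/4$ small enough. Constants in $O(\varepsilon)$ depend only on the parameters $\alpha,\kappa,K$ defined below.

## II. System Model

There are $n$ secondary links. Link $i$ has transmitter $s_i\in\mathbb R^2$, receiver $r_i\in\mathbb R^2$, length $d_i=|s_i-r_i|$ and power $p_i$. It is *active* if $p_i>0$. There are also $K$ primary receivers $z_1,\dots,z_K$. All these points are called *terminals*, and no transmitter coincides with a receiver. The SINR of link $i$ is

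$$\gamma_i(\boldsymbol p)=\frac{p_ig_i}{\sigma_i^2+I_i(\boldsymbol p)},\qquad I_i(\boldsymbol p)=\sum_{j\ne i}p_j|s_j-r_i|^{-\alpha}. \tag{1}$$

The direct gain satisfies $0<g_i\le\kappa d_i^{-\alpha}$ for a constant $\kappa\ge1$, so it may include an array gain or shadowing. The term $\sigma_i^2>0$ collects noise and interference from primary transmitters.

As in [1], a rate guarantee for a primary link amounts to a bound $\Gamma_k>0$ on the interference at its receiver. A power vector is *feasible* if

$$0\le p_i\le P_i\ \ \forall i,\qquad \sum_jp_j|s_j-z_k|^{-\alpha}\le\Gamma_k\ \ \forall k. \tag{2}$$

Given weights $w_i\ge0$, a circuit power $P_c>0$ and an amplifier inefficiency $\mu\ge0$, the goal is to maximize

$$\mathrm{GEE}(\boldsymbol p)=\frac{\sum_iw_i\ln(1+\gamma_i(\boldsymbol p))}{P_c+\mu\sum_ip_i} \tag{3}$$

subject to (2). Setting $\mu=0$ gives the weighted sum rate.

**Theorem 1.** *Fix $\alpha>2$, $\kappa$, $K$ and $\varepsilon>0$. Suppose that, for some $P$ and $\sigma^2$ and all $i$,*

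$$P_i=P,\qquad \sigma^2\le\sigma_i^2\le\kappa\sigma^2,\qquad Pg_i\ge\sigma^2/\kappa. \tag{4}$$

*Then a deterministic algorithm finds, in time polynomial in the input length, a feasible vector whose GEE is at least $1-\varepsilon$ times the maximum.*

The last inequality in (4) is the *range condition*. It says that a link transmitting alone at full power has a signal-to-noise ratio bounded away from zero. No upper bound on this ratio is assumed.

**Remark 1.** All data and $\alpha$ are rational, and $N$ denotes the input length. We describe the algorithm in exact arithmetic. In a finite-precision implementation, path gains are rounded up and rewards are rounded down, with relative error $\varepsilon$. This preserves feasibility and changes only the $O(\varepsilon)$ terms.

## III. Resource Allocation over Sparse Power Vectors

### A. Problem formulation

In this section $\alpha>0$ is arbitrary and (4) is not needed. Each link has a non-decreasing utility $u_i$, computable in polynomial time, with $u_i(0)=0$.

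**Definition 1.** *A power vector is $b$-sparse if, for every $t>0$, each axis-parallel square of side $t$ contains an end of at most $b$ active links of length at least $t$.*

A sparse vector may still activate any number of short links in a small area.

**Proposition 1.** *Fix $\alpha$, $b$, $K$ and $\varepsilon$. Given the network and a number $p_{\min}>0$, Algorithm 1 below outputs in polynomial time a list of feasible vectors with the following property. Let $\boldsymbol p^\star$ be any feasible $b$-sparse vector whose non-zero entries are at least $p_{\min}$. Then some $\boldsymbol p$ in the list satisfies $\sum_ip_i\le\sum_ip_i^\star$ and*

$$\sum_iu_i\big((1+O(\varepsilon))\gamma_i(\boldsymbol p)\big)\ge(1-O(\varepsilon))\sum_iu_i(\gamma_i(\boldsymbol p^\star)). \tag{5}$$

### B. Resource allocation algorithm

*1) Cells.* Let $h_0$ be the smallest power of two that is at least the diameter of the terminal set. Put

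$$h_\ell=2^{-\ell}h_0,\qquad D_\ell=64h_\ell,$$

and let $L$ be the first level with $D_L<\min_id_i$. Let $\nu$ be the smallest odd integer above $C(n+K)L$, where $C$ is a large constant depending on $\alpha$ and $\varepsilon$.

For a *shift* $\vartheta\in\{0,\dots,\nu-1\}$, the *level-$\ell$ lines* are the horizontal and vertical lines with coordinate $\vartheta h_0/\nu+jh_\ell$. The integer $j$ is the *index* of the line. These lines divide the plane into half-open *level-$\ell$ squares*. A shift is *admissible* if, for every $\ell\le L$, no terminal is within $h_\ell/\nu$ of a level-$\ell$ line.

A *level-$\ell$ cell* is a rectangle of at most $32\times32$ level-$\ell$ squares, so its diameter is below $D_\ell$. The *root* is a level-0 cell containing all terminals. Cells of level $L$ are *leaves*.

A level-$\ell$ cell $A$ with $\ell<L$ is split by choosing an *offset* $o\in\{0,\dots,31\}$. Its *cut lines* are the level-$(\ell+1)$ lines that meet the interior of $A$ and have index $o$ modulo 32. Their union is denoted by $\Lambda_A$. They divide $A$ into at most nine level-$(\ell+1)$ cells, its *children*. Children without terminals are ignored.

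An active link is *closed* in a cell that contains both its ends, and *open* in a cell that contains exactly one. It is *cut at $A$* if it is closed in $A$ but in no child of $A$. No link is closed in a leaf, so each active link is cut at exactly one cell.

*2) Tiles.* Put

$$q=\big\lceil 6\big((\alpha+3)\log_2\nu+1\big)/\varepsilon\big\rceil .$$

Consider a split level-$\ell$ cell $A$ with $\Lambda_A\neq\emptyset$. Write $h=h_{\ell+1}$, and let $h_*$ be the largest number $2^{-j}h$ not exceeding $\varepsilon h/(3q)$. Starting from the level-$(\ell+1)$ squares of $A$, repeatedly quarter any square $W$ with

$$\mathrm{side}(W)>\max\{h_*,\ \varepsilon\,\mathrm{dist}(W,\Lambda_A)\}.$$

The final squares are the *tiles* of $A$. A tile is *regular* if $\mathrm{side}(W)\le\varepsilon\,\mathrm{dist}(W,\Lambda_A)$. Otherwise it is a *border tile* and has side $h_*$. If $\Lambda_A=\emptyset$, then $A$ has one child and no tiles.

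**Lemma 1.**

(i) *A tile of side $t<h$ lies within $3t/\varepsilon$ of $\Lambda_A$. In particular, border tiles lie within $h/q$ of $\Lambda_A$.*

(ii) *Touching tiles have sides in ratio at most 2, so a tile touches at most 12 others.*

(iii) *The number $T$ of tiles is $O(q/\varepsilon^2)$.*

*Proof:* A tile of side $t<h$ comes from a square of side $2t$ at distance less than $2t/\varepsilon$ from $\Lambda_A$. That square has diameter at most $t/\varepsilon$, which gives (i).

A larger tile touching it is regular, so its side is at most $\varepsilon\cdot3t/\varepsilon=3t$. Since sides are dyadic, it is at most $2t$. This gives (ii).

There are at most four cut lines, so by (i) there are $O(h/(\varepsilon t))$ tiles of side $t<h$. Summing over dyadic $t\ge h_*$ gives (iii). ∎

*3) Records.* Let $\eta=\varepsilon/(L+1)$ and

$$\mathbb G=\{0\}\cup\{(1+\eta)^j:|j|\le j_{\max}\}.$$

The bound $j_{\max}$ is a polynomial in $N$, large enough to cover every number used in Appendix A.

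The *record* of a split cell $A$ consists of:

- the cell and its offset;
- a *list* of the transmitters in $A$ whose links are open in some child, with their powers;
- a *cap* $c(W)$ for each tile, intended to bound the total power of the unlisted transmitters in $W$.

All border tiles share one cap $c_0\in\mathbb G$. The caps of the regular tiles of each child are the values of a *smooth* function defined on all tiles of that child. With $\lambda=\varepsilon2^{-\alpha}/12$, a function is smooth if it is zero, or if its values are integer powers of $1+\varepsilon$ that differ by a factor at most $(1+\varepsilon)/\lambda$ on touching tiles. The exponents are again limited to a polynomial range.

For a point $y$ in a child of $A$, define

$$\varphi_A(y)=\sum_Wc(W)\,\mathrm{dist}(y,W)^{-\alpha}+Tc_0(h/\nu)^{-\alpha}+\sum_jp_j|y-s_j|^{-\alpha}. \tag{6}$$

The sums run over the regular tiles and the listed transmitters outside the child containing $y$. When (6) is evaluated for the receiver of link $i$, the term $j=i$ is omitted. If $\Lambda_A=\emptyset$, we set $\varphi_A=0$.

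An ancestor $A$ of a level-$\ell$ cell $Q$ is *live at $Q$* if $\mathrm{dist}(Q,\Lambda_A)<D_\ell/\varepsilon$.

**Lemma 2.**

(i) *At most $O(1/\varepsilon)$ ancestors are live at $Q$.*

(ii) *If $Q$ contains a tile of $A$ of side at most $h_\ell$, then $A$ is live at $Q$.*

(iii) *If $A$ is not live at $Q$, then it is live at no descendant of $Q$. Moreover, $\varphi_A$, with no term omitted, varies over $Q$ by a factor at most $(1+\varepsilon)^\alpha$.*

*Proof:* Cut lines of ancestors are level-$\ell$ lines, and $O(1/\varepsilon)$ such lines pass within $D_\ell/\varepsilon$ of $Q$. A cut line of a cell misses the interiors of its descendants, so different ancestors have different cut lines. This proves (i).

In (ii), either $Q$ is a child of $A$ and touches $\Lambda_A$, or Lemma 1(i) applies.

In (iii), passing to a descendant cannot decrease the distance to $\Lambda_A$, and it decreases $D_\ell$. All distances in (6) are at least $D_\ell/\varepsilon$, while $Q$ has diameter below $D_\ell$. ∎

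*4) States and moves.* A *state* of a level-$\ell$ cell $Q$ specifies:

- the links open in $Q$, at most $B=b(32/\varepsilon+1)^2$ of them, and the powers of those whose transmitters lie in $Q$;
- an *allowance* $\tau(y)\in\mathbb G$ for each receiver $y\in Q$ that is primary or belongs to an open link, intended to bound the interference from inside $Q$;
- a *budget* $m(W)\in\mathbb G$ for each level-$\ell$ square $W$ of $Q$, intended to bound the power sent from $W$ by links closed in $Q$;
- a *background* $f\in\mathbb G$, intended to bound the sum of $\varphi_A$ over the ancestors that are not live;
- the records of the live ancestors.

A state is *valid* if, for every live $A$ and every tile $W\subseteq Q$ of $A$ with side $h_\ell$,

$$m(W)+\sum_{\substack{j\text{ open in }Q,\ s_j\in W\\ j\text{ not listed by }A}}p_j\ \le\ c(W). \tag{7}$$

At a leaf, three further rules apply. All budgets are zero. Test (7) is also applied to smaller tiles, with $m(W)=0$. Each allowance must be at least the interference caused at its receiver by the transmitters in the leaf.

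A *move* at a non-leaf state of $Q$ chooses an offset, a set $X$ of links to be cut at $Q$, their powers $p_i\in\mathbb G\cap(0,P_i]$, the caps of $Q$, and valid states for the children. The open links of a child are those that have an end in it and either belong to $X$ or are open in $Q$. Powers and live records are inherited. Using primes for the children, we require:

- **(a)** For each level-$\ell$ square $W$ of $Q$, the budgets of its four quarters, plus the powers of the links of $X$ transmitting from $W$, sum to at most $m(W)$.
- **(b)** $\tau'(y)+\varphi_Q(y)\le\tau(y)$ for each receiver with an allowance in $Q$.
- **(c)** For each child $Q'$, with center $y'$, we have $f'\ge f+(1+\varepsilon)^\alpha\sum_A\varphi_A(y')$. The sum runs over the ancestors that are live at $Q$ but not at $Q'$.

For $i\in X$, put

$$J_i=\sigma_i^2+f+\sum_{A\text{ live at }Q}\varphi_A(r_i)+\varphi_Q(r_i)+\tau'(r_i). \tag{8}$$

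The move earns the reward $\sum_{i\in X}u_i(\xi p_ig_i/J_i)$, where $\xi=1+O(\varepsilon)$ is fixed in Appendix A.

A *root state* has no open links, $f=0$, and $\tau(z_k)\le\Gamma_k$ for all $k$. A *plan* is a root state together with moves that reach valid states at all leaves. Links that the plan never places in a set $X$ have power zero.

---

**Algorithm 1** Power control over sparse vectors.

For each admissible shift:

1. Generate all states reachable from root states.
2. From the leaves upward, compute the largest total reward obtainable from each state.
3. For each root state that has a plan, output the power vector of a best plan.

---

### C. Performance guarantee

**Lemma 3.** *The power vector of any plan is feasible. Its total power is at most the sum of the root budgets, and each active link satisfies $\gamma_i\ge p_ig_i/J_i$.*

*Proof:* By (a) and induction from the leaves, each budget bounds the power it is intended to bound. In particular, the root budgets bound the total power.

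Let $W$ be a tile of $A$ containing a transmitter. By Lemma 2(ii), test (7) is applied to $W$ at some descendant $Q$ of $A$. Every unlisted active transmitter in $W$ belongs to a link that is closed or open in $Q$. Hence $c(W)$ bounds their total power.

By admissibility, a receiver $y\in A$ is at distance at least $h/\nu$ from every other child of $A$. Therefore $\varphi_A(y)$ bounds the interference that $y$ receives from those children.

Every interferer of $y$ either shares its leaf or is separated from it at exactly one cell. By (b), the allowances therefore bound the interference from inside their cells, which gives (2). By (c) and Lemma 2(iii), the background bounds the contribution of the non-live ancestors at the receiver of any closed link. Thus $J_i\ge\sigma_i^2+I_i$. ∎

**Lemma 4.** *Let $\boldsymbol p^\star$ be as in Proposition 1. For some admissible shift, there is a plan whose root budgets sum to at most $\sum_ip_i^\star$ and whose reward is at least $(1-O(\varepsilon))\sum_iu_i(\gamma_i(\boldsymbol p^\star))$.*

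*Proof:* See Appendix A. ∎

The best plan with the same shift and root state earns at least as much. By Lemma 3, its power vector satisfies (5). Together with the running-time bound of Section V, this proves Proposition 1.

## IV. Resource Allocation in General Networks

### A. Links with a minimum SINR

The following packing argument is standard in the SINR model.

**Lemma 5.** *If every active link has SINR at least $\beta>0$, then the power vector is $b$-sparse with $b=2+2\cdot3^\alpha\kappa/\beta$.*

*Proof:* Fix a square of side $t$, and consider only active links of length at least $t$.

Suppose $k$ of them transmit from the square, and let $i$ have the least power among them. Each of the others is within $3d_i$ of $r_i$, so $I_i\ge(k-1)3^{-\alpha}p_id_i^{-\alpha}$.

Suppose instead that $k$ of them receive in the square, and let $i$ minimize $p_id_i^{-\alpha}$ among them. Each other link $j$ has $|s_j-r_i|\le3d_j$, so the same bound holds.

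In both cases, $\gamma_i\ge\beta$ gives $k\le1+3^\alpha\kappa/\beta$. ∎

**Theorem 2.** *Fix $\alpha>0$, $\kappa$, $K$, $\beta>0$ and $\varepsilon>0$, and let each $u_i$ vanish below $\beta$. For arbitrary power limits and noise powers, one can find in polynomial time a feasible $\boldsymbol p$ such that, for every feasible $\boldsymbol p^\star$,*

$$\frac{\sum_iu_i((1+\varepsilon)\gamma_i(\boldsymbol p))}{P_c+\mu\sum_ip_i}\ge(1-\varepsilon)\frac{\sum_iu_i(\gamma_i(\boldsymbol p^\star))}{P_c+\mu\sum_ip^\star_i}.$$

*Proof:* Switching off the links of $\boldsymbol p^\star$ with SINR below $\beta$ cannot decrease the right side. The resulting vector is sparse by Lemma 5, and its non-zero powers are at least $\min_i\beta\sigma_i^2/g_i$. Apply Proposition 1 with a constant fraction of $\varepsilon$, and return the listed vector that maximizes the left side. ∎

The *weighted capacity problem with power control* has no power limits and no primary receivers. It asks for a set of links of maximum total weight, together with powers, such that each selected link has $\gamma_i\ge\beta_i$.

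**Corollary 1.** *For thresholds $\beta_i$ bounded below by a constant $\beta>0$, this problem can be approximated within a factor $4+\varepsilon$ in polynomial time, with every threshold met exactly.*

*Proof:* In an optimal solution, any two active links satisfy $p_j\le p_ig_i|s_j-r_i|^\alpha/\beta$. So the non-zero powers differ by a factor at most

$$\Phi=1+\max_{i,j}g_i|s_j-r_i|^\alpha/\beta .$$

Rescale them so that the largest equals $P=\Phi\max_i\beta_i\sigma_i^2/(\varepsilon g_i)$. Every selected link then has SINR at least $\beta_i/(1+\varepsilon)$.

Apply Theorem 2 with power limit $P$, with $\mu=0$, and with $u_i$ equal to $w_i$ from $\beta_i/(1+\varepsilon)$ onward and zero below. This gives a set of links with at least $1-\varepsilon$ times the optimal weight, in which $I_i\le(1+\varepsilon)^2p_ig_i/\beta_i$.

We finish with a signal-strengthening step in the spirit of [18]. Keep each link with probability $1/2$. Drop a kept link if the other kept links cause it interference above $(1-\varepsilon)p_ig_i/\beta_i$. By Markov's inequality, each link survives with probability at least $1/4-O(\varepsilon)$. Pairwise independence suffices, so $O(n)$ outcomes can be enumerated. Finally, scale all powers up until the noise fits in the remaining margin. ∎

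### B. Shannon rates

With Shannon rates, an optimal vector might activate many links at very low SINR. The next result removes this difficulty.

**Proposition 2.** *Under the assumptions of Theorem 1, there is a feasible $b$-sparse vector whose GEE is at least $1-O(\varepsilon)$ times the maximum. The constant $b$ is computable from $\alpha,\kappa,K,\varepsilon$. The non-zero powers of the vector are at least*

$$p_{\min}=\tfrac12\min_{i,k}\big\{P,\ \varepsilon\sigma^2/g_i,\ \varepsilon^3\Gamma_k|s_i-z_k|^\alpha\big\}.$$

*Proof:* See Appendix B. ∎

*Proof of Theorem 1:* Apply Proposition 1 to this vector with $u_i(\gamma)=w_i\ln(1+\gamma)$. Since $u_i(c\gamma)\le c\,u_i(\gamma)$ for $c\ge1$, the best vector in the list attains $1-O(\varepsilon)$ times the maximum GEE. Rescaling $\varepsilon$ completes the proof. ∎

### C. Necessity of the range condition

**Proposition 3.** *If the last inequality in (4) is dropped, it is NP-hard to approximate (3) within any factor above $16/17$, even with $K=0$ and $\mu=0$.*

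*Proof:* It is NP-hard to approximate Max-Cut within any factor above $16/17$ [19]. Take a graph on vertices $1,2,\dots$ with $E\ge1$ edges, and replace each edge by two opposite arcs.

Arc $(u,v)$ becomes a link from $(uH,0)$ to $(vH,\rho)$. Set $P=P_c=\sigma_i^2=1$, $g_i=d_i^{-\alpha}$ and $w_i=1/g_i$, up to rounding. Choose $H$ and $\rho$ so that

$$2EH^{-\alpha}\le\varepsilon,\qquad F:=\rho^{-\alpha}\ge(2E/\varepsilon)^2 .$$

Given a vertex set $S$, activate at full power the arcs that leave $S$. Each suffers interference at most $\varepsilon$ and contributes at least $1-2\varepsilon$ to (3). So the optimum is at least $1-2\varepsilon$ times the maximum cut.

Conversely, given $\boldsymbol p$, let $x_v$ be the total power sent from vertex $v$, and put $S=\{v:x_v\ge F^{-1/2}\}$. An arc $i=(u,v)$ contributes at most $p_i/(1+Fx_v)$. This is at most $F^{-1/2}$ unless $u\in S$ and $v\notin S$, and it is never above 1. Thus (3) exceeds the size of the cut defined by $S$ by at most $\varepsilon$. ∎

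## V. Computational Complexity

We count the states of Algorithm 1 for fixed $\alpha,b,K,\varepsilon$. The quantities $L$, $\nu$ and $|\mathbb G|$ are polynomial in $N$, and $q=O(\log N)$. For each shift and level, each terminal lies in a bounded number of possible cells.

A record contains a cell, an offset, at most $9B$ links with their powers, one border cap, and at most nine smooth functions. The tiles of a child form a connected graph under touching. Along a spanning tree, a smooth function has polynomially many choices for its first value and a constant number for each later value. By Lemma 1(iii), there are $O(\log N)$ tiles. The number of smooth functions, and hence of records, is therefore

$$N^{O(1)}2^{O(\log N)}=N^{O(1)}.$$

By Lemma 2(i), a state consists of a constant number of links, grid values and records. A move consists of one record and at most nine states. The algorithm therefore runs in time $N^{O(1)}$.

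The degree of this polynomial grows very quickly as $\varepsilon$ decreases. The result settles approximability, but it is not a real-time method, and we report no simulations.

## VI. Conclusions

In planar D2D underlay networks whose links are within range, power control for energy efficiency and for weighted sum rate admits a polynomial-time approximation scheme. Without the range condition it admits none, unless P = NP. The same algorithm gives a constant-factor approximation for weighted capacity with power control.

Three questions remain open: reducing the dependence on $\varepsilon$, allowing shadowing on the cross links, and optimizing multi-antenna covariance matrices together with the powers.

## Appendix A
## Proof of Lemma 4

Divide $\boldsymbol p^\star$ by $1+C_1\varepsilon$ and round down to $\mathbb G$, obtaining $\boldsymbol p^\circ$. The constant $C_1$ is fixed in Step 5. Let $I^\circ(y)$ be the interference at a primary or secondary receiver $y$ under $\boldsymbol p^\circ$, excluding noise and the receiver's own signal.

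*Step 1: Classifying the transmitters.* Let $M(x,t)$ be the total power under $\boldsymbol p^\circ$ within distance $t$ of $x$, minus the largest single power there. The quantity "total minus largest" is monotone under inclusion and superadditive over disjoint sets.

Put $\theta=\nu^{-\alpha-3}$. At a level $\ell<L$, call an active transmitter $j$:

- *negligible* if $p_j^\circ\le\theta M(s_j,D_\ell)$;
- *dominant* if it is the strongest within distance $D_\ell$ of $s_j$, with ties broken by index;
- *flat* if $M(s_j,h_\ell)>\frac12M(s_j,D_\ell)$;
- *critical* if it is none of these.

At a critical level,

$$p_j^\circ\le M(s_j,D_\ell)<p_j^\circ/\theta,\qquad M(s_j,D_{\ell+6})\le\tfrac12M(s_j,D_\ell),$$

because $D_{\ell+6}=h_\ell$. Each residue class modulo 6 therefore contains at most $\log_2(1/\theta)+1$ critical levels. So a transmitter is critical at no more than $\varepsilon q$ levels, however large $L$ is.

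*Step 2: Choosing the shift.* Draw $\vartheta$ uniformly. Since $\nu$ is odd, $2^\ell\vartheta$ is uniform modulo $\nu$. Hence a given interval of length $t$ contains the coordinate of a level-$\ell$ line with probability at most $t/h_\ell+1/\nu$. The shift is therefore inadmissible with probability at most $6(2n+K)(L+1)/\nu\le\varepsilon$.

Delete link $j$ in either of two cases:

1. A level-$\ell$ line with $h_\ell\ge d_j/\varepsilon$ separates its ends.
2. At some level $\ell$ where it is critical, $s_j$ is within $h_{\ell+1}/q$ of a level-$(\ell+1)$ line.

Each case has probability at most $4\varepsilon+2(L+1)/\nu=O(\varepsilon)$. So there is an admissible shift for which the surviving links carry a fraction $1-O(\varepsilon)$ of $\sum_iu_i(\gamma_i(\boldsymbol p^\star))$. Fix it. The plan will activate the survivors, with their powers from $\boldsymbol p^\circ$.

By the first deletion rule, a survivor that is open in a level-$\ell$ cell is longer than $\varepsilon h_\ell$. The cell is covered by at most $(32/\varepsilon+1)^2$ squares of side $\varepsilon h_\ell$. By sparsity, it has at most $B$ open links.

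*Step 3: Choosing the offsets.* Let $A$ be a level-$\ell$ cell, and write $h=h_{\ell+1}$. The cell contains at most one dominant transmitter.

Any two flat transmitters $j,j'$ in $A$ are within $2h_\ell$ of each other. Otherwise, their balls of radius $h_\ell$ would be disjoint, and both would lie in each of their balls of radius $D_\ell$. Superadditivity and flatness would give

$$\min\{M(s_j,D_\ell),M(s_{j'},D_\ell)\}\ge M(s_j,h_\ell)+M(s_{j'},h_\ell)>\tfrac12\big(M(s_j,D_\ell)+M(s_{j'},D_\ell)\big),$$

which is impossible.

In each direction, at most seven level-$(\ell+1)$ lines pass within $h$ of a flat transmitter in $A$, and at most three pass within $h$ of the dominant one. These exclude at most 20 of the 32 offsets. Choose any other offset, working from the root down.

By Lemma 1(i) and the second deletion rule, every surviving transmitter $j$ in a border tile of $A$ is now negligible.

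Let $y$ be any receiver in $A$. All transmitters within $D_\ell$ of $s_j$ are within $2D_\ell$ of $y$, and at most one of them is the transmitter of $y$. Therefore

$$p_j^\circ\le\theta M(s_j,D_\ell)\le\theta(2D_\ell)^\alpha I^\circ(y). \tag{9}$$

*Step 4: Budgets and caps.* Working from the leaves up, let each budget be the smallest element of $\mathbb G$ allowed by (a). It exceeds the true power by a factor at most $(1+\eta)^{L+1}\le1+2\varepsilon$.

For a tile $W$ of $A$, let $v(W)$ be the left side of its test (7), or zero if it is never tested. Then $v(W)$ is at most $1+2\varepsilon$ times the unlisted surviving power in $W$.

Let $c_0$ be the largest $v(W)$ over the border tiles, rounded up to $\mathbb G$. By (9), we have $c_0\le3n\theta(2D_\ell)^\alpha I^\circ(y)$ for each receiver $y\in A$. For large $C$ we have $T,n\le\nu$, and so

$$Tc_0(h/\nu)^{-\alpha}\le\frac{3\cdot256^\alpha}{\nu}I^\circ(y)\le\frac\varepsilon LI^\circ(y). \tag{10}$$

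Now fix a child of $A$. Let $\delta(W,W')$ be the graph distance between its tiles under touching. For each of its tiles, define

$$\bar c(W)=\sum_{W'\text{ regular}}\lambda^{\delta(W,W')}v(W').$$

The values on touching tiles differ by a factor at most $1/\lambda$. Rounding $\bar c$ up to powers of $1+\varepsilon$ thus gives a smooth function. We use it for the caps of the regular tiles. Since $\bar c\ge v$ on those tiles, all tests (7) hold.

For $y$ in another child, put

$$e(W)=\max\{\mathrm{dist}(y,W),\ \mathrm{side}(W)/\varepsilon\}.$$

On regular tiles, $e(W)=\mathrm{dist}(y,W)$. By Lemma 1(ii), $e$ changes by a factor at most 2 between touching tiles, and at most $12^j$ tiles are at graph distance $j$ from a given one. Since $12\cdot2^\alpha\lambda=\varepsilon$,

$$\sum_W\bar c(W)e(W)^{-\alpha}\le\Big(\sum_{j\ge0}\varepsilon^j\Big)\sum_{W'\text{ regular}}v(W')\,\mathrm{dist}(y,W')^{-\alpha}. \tag{11}$$

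Every point of a regular tile $W'$ is within $(1+2\varepsilon)\,\mathrm{dist}(y,W')$ of $y$. Also, if the transmitter of $y$ is in another child, then it is listed, so it is not counted in $v$.

Let $I_A(y)$ be the interference at $y$ from survivors in the other children of $A$. Combining (10) and (11) gives, for every primary or surviving receiver $y\in A$,

$$\varphi_A(y)\le(1+O(\varepsilon))I_A(y)+\frac\varepsilon LI^\circ(y). \tag{12}$$

*Step 5: Allowances and backgrounds.* Choose the smallest allowances permitted by the leaf rule and by (b), working upward. Choose the smallest backgrounds permitted by (c), working downward. Rounding costs a factor at most $1+2\varepsilon$ in total. By Lemma 2(iii), moving a term into the background costs a factor at most $(1+\varepsilon)^{2\alpha}$, and this happens only once per term.

Sum (12) over the $L$ non-leaf cells containing a receiver, and add the interference within its leaf. This gives

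$$J_i\le(1+O(\varepsilon))\big(\sigma_i^2+I^\circ(r_i)\big),\qquad \tau(z_k)\le(1+O(\varepsilon))I^\circ(z_k)\ \text{ at the root}.$$

These constants do not depend on $C_1$. Choose $C_1$ large enough that $\tau(z_k)\le\Gamma_k$ and the root budgets sum to at most $\sum_ip_i^\star$. We have then constructed a plan.

Finally, choose $\xi=1+O(\varepsilon)$ so that $\xi p_i^\circ g_i/J_i\ge\gamma_i(\boldsymbol p^\star)$ for every survivor. The reward bound follows from Step 2.

All non-zero numbers used above lie between $2^{-N^{O(1)}}$ and $2^{N^{O(1)}}$, so the polynomial ranges of Section III suffice. ∎

## Appendix B
## Proof of Proposition 2

Let $\boldsymbol p^\star$ be optimal, and let $U$ denote the numerator of (3). For $S\ge0$, the function $x\mapsto\ln(1+S/x)$ is convex and non-increasing. Multiplying $x$ by $c\ge1$ reduces it by a factor at most $c$. By (4), every link has length at most

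$$R=(\kappa^2P/\sigma^2)^{1/\alpha}.$$

*Step 1: Limiting the power in large squares.* Put $\zeta=\varepsilon^{\alpha+1}/C_2$, where $C_2$ is a large constant depending on $\alpha$, and put $t_0=\lceil\kappa/(\varepsilon\zeta)\rceil$.

Draw $t$ uniformly from $\{1,\dots,t_0\}$, set $D=2^tR/\varepsilon$, and lay a uniformly shifted grid of side $D$. Switch off each link with an end within $\varepsilon D$ of a grid line. For each $t$, a given link is switched off with probability at most $8\varepsilon$. Every remaining link lies in a single grid square.

Let $m_0=\zeta\sigma^2D^\alpha$. If $\boldsymbol p^\star$ places total power $m$ in a grid square, multiply the remaining powers there by $\min\{1,m_0/m\}$. Call the result $\boldsymbol p'$. It is feasible, since $\boldsymbol p'\le\boldsymbol p^\star$.

Because $\alpha>2$, the interference at a remaining receiver from all other grid squares is at most

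$$m_0\Big(8(\varepsilon D)^{-\alpha}+\sum_{j\ge2}8j\big((j-1)D\big)^{-\alpha}\Big)\le\varepsilon\sigma^2 .$$

Let $m_i(D)$ be the power of $\boldsymbol p^\star$ within distance $2D$ of $r_i$. A remaining link then satisfies

$$\gamma_i(\boldsymbol p')\ge\frac{p_i^\star g_i}{I_i(\boldsymbol p^\star)+(1+\varepsilon)\big(\sigma_i^2+(\kappa/\zeta)\,m_i(D)D^{-\alpha}\big)}. \tag{13}$$

The right side does not depend on the shift.

Consider the sum of $m_i(D)D^{-\alpha}$ over $t$. An interferer $j$ at distance $d$ from $r_i$ appears only when $D\ge d/2$, so it contributes at most $2^{\alpha+1}p_j^\star d^{-\alpha}$. The link's own transmitter contributes at most $PR^{-\alpha}\le\sigma^2$.

By the choice of $t_0$, the mean of the denominator in (13) is therefore at most $(1+O(\varepsilon))(\sigma_i^2+I_i(\boldsymbol p^\star))$. Jensen's inequality gives

$$\mathbb E\,U(\boldsymbol p')\ge(1-O(\varepsilon))U(\boldsymbol p^\star).$$

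Fix an outcome that attains this bound. Note that $m_0/P\le\zeta\kappa^2(2^{t_0}/\varepsilon)^\alpha$, which is a constant.

*Step 2: Concentrating small powers.* Put $J_i'=\sigma_i^2+I_i(\boldsymbol p')$ and

$$\pi_i=\min\Big\{\varepsilon J_i'/g_i,\ \ P,\ \ \varepsilon^3\min_k\Gamma_k|s_i-z_k|^\alpha\Big\}. \tag{14}$$

If $p_i'\ge\pi_i$, keep this power. Otherwise, independently of the other links, use power $\pi_i$ with probability $p_i'/\pi_i$ and power zero with the remaining probability. Call the result $\boldsymbol p''$. Its mean is $\boldsymbol p'$.

By Jensen's inequality, a link whose power was kept does not lose expected rate. A randomized link has $\pi_ig_i/J_i'\le\varepsilon$, so its expected rate is at least

$$\frac{p_i'}{\pi_i}\ln\Big(1+\frac{\pi_ig_i}{J_i'}\Big)\ge(1-\varepsilon)\frac{p_i'g_i}{J_i'}\ge(1-\varepsilon)\ln(1+\gamma_i(\boldsymbol p')).$$

Now switch off link $i$ if any of the following holds under $\boldsymbol p''$:

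1. Its interference plus noise exceeds $J_i'/\varepsilon$.
2. The total power in its grid square exceeds $(m_0+P)/\varepsilon$.
3. The interference at some $z_k$ exceeds $(1+2\varepsilon)\Gamma_k$.

Condition on link $i$ being active. By Markov's inequality, each of the first two events has probability at most $\varepsilon$. The interference at $z_k$ has mean at most $(1+\varepsilon^3)\Gamma_k$ and variance at most $\varepsilon^3\Gamma_k^2$. By Chebyshev's inequality, the third event has probability at most $K\varepsilon$.

The rate of link $i$ and the indicator that none of these events occurs are both non-increasing in the other links' powers. Harris's inequality [20] states that two bounded non-increasing functions of independent random variables have non-negative covariance. So this step costs at most a fraction $(K+2)\varepsilon$ of the expected rate of link $i$. Switching off other links can only help it.

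Finally, divide all powers by $1+2\varepsilon$. The resulting vector $\boldsymbol p$ is always feasible, and

$$\mathbb E\,U(\boldsymbol p)\ge(1-O(\varepsilon))U(\boldsymbol p^\star),\qquad \mathbb E\sum_ip_i\le\sum_ip_i^\star .$$

Hence some outcome has $\mathrm{GEE}(\boldsymbol p)\ge(1-O(\varepsilon))\,\mathrm{GEE}(\boldsymbol p^\star)$.

*Step 3: Sparsity.* Each active link has $p_i''\ge\pi_i$, so $p_i\ge p_{\min}$. Group the active links by the term that attains the minimum in (14).

- Links in the first group have SINR at least $\varepsilon^2/2$. Lemma 5 applies to this group.
- Links in the second group have $p_i''=P$, so each grid square contains at most $(m_0+P)/(\varepsilon P)$ of them. A square of side $t$ containing an end of a link of length at least $t$ has $t\le R$. The transmitters of all such links lie in at most four grid squares.
- Each link in the third group causes interference at least $\varepsilon^3\Gamma_k$ at some $z_k$ under $\boldsymbol p''$. There are at most $2K/\varepsilon^3$ such links in the whole network.

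Adding the three bounds gives the constant $b$. ∎
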